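\documentclass[reqno,12pt]{article}
\usepackage[a4paper,textwidth=440pt,textheight=660pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Defi}[Thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\H{\mathbb H}\def\F{\mathbb F}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}\def\fg{\mathfrak g}
\def\fh{\mathfrak h}\def\fl{\mathfrak l}\def\fn{\mathfrak n}\def\fp{\mathfrak p}
\def\fr{\mathfrak r}\def\fs{\mathfrak s}\def\ft{\mathfrak t}\def\fu{\mathfrak u}
\def\fz{\mathfrak z}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cP{\mathcal P}\def\cX{\mathcal X}
\def\cY{\mathcal Y}\def\Rt{\mathcal R}\def\Ht{\mathcal H}\def\1{\mathbf 1}
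\def\Ad{\mathrm{Ad}}\def\ad{\mathrm{ad}}\def\vol{\mathrm{vol}}\def\pr{\mathrm{pr}}
\def\SL{\mathrm{SL}}\def\SO{\mathrm{SO}}\def\SU{\mathrm{SU}}\def\Sp{\mathrm{Sp}}

\title{Cuspidal integrals and temperedness for homogeneous spaces of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $G/H$ be a unimodular algebraic homogeneous space on which the real reductive group $G$ acts with compact kernel. We show that all Harish-Chandra Schwartz functions are integrable over almost all horospheres if and only if $L^2(G/H)$ is tempered for every simple factor of $G$ of real rank at least $2$. The Radon transforms are tempered if and only if $L^2(G/H)$ is tempered, and rapidly decreasing if and only if Harish-Chandra's function $\Xi$ is integrable over $H$. For real spherical spaces these results hold pointwise.
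\end{abstract}

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

The subject of this article is the convergence of the cuspidal integrals
\begin{equation}\label{eq intro}
\int_{N/N\cap H}\phi(gnH)\,dn,
\end{equation}
where $\phi$ is a Schwartz function on a homogeneous space $G/H$ and $N$ is the unipotent radical of a parabolic subgroup of the reductive group $G$.

For the group itself the convergence is due to Harish-Chandra \cite{HC}. For symmetric spaces the question was discussed by Kr\"otz \cite{Kr}, and it was studied in split rank $1$ in \cite{AFS}, \cite{BaK} and \cite{BKS}. Flensted-Jensen and Kuit \cite{FK} treated three spaces of split rank $2$ and obtained three different answers. For $\SL(3,\R)/\SO(1,2)_e$ the integrals converge for all $\sigma$-parabolic subgroups, and the Harish-Chandra transforms are Schwartz functions. For $\SL(3,\C)/\SU(1,2)$ they converge and the transforms are tempered. For $\SL(3,\H)/\Sp(1,2)$ they can diverge, as van den Ban had first found.

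We determine exactly when each of these three things happens. The subgroup $H$ may be any unimodular algebraic subgroup; it need not be symmetric, spherical or reductive. Convergence holds precisely when $L^2(G/H)$ is tempered for each simple factor of real rank at least $2$. The transforms are tempered precisely when the same is true for the factors of rank $1$. They decrease rapidly precisely when $\int_H\Xi<\infty$, the condition behind the strongly tempered spaces of \cite{SV}. By the criterion of Benoist and Kobayashi \cite{BK2}, the first two conditions are explicit inequalities on the Lie algebra of $H$. In general these statements concern almost every $g$. For real spherical spaces they hold for every $g$ and every parabolic subgroup $P$ with $PH$ open, and they contain the main theorem \cite[Theorem 2.1]{FK}.

For the convergence we write the square norm of a Radon transform as the integral of a matrix coefficient over $N$. For the divergence we trace non-temperedness back to a Levi subgroup of semisimple real rank $1$. Here we use an idea from \cite{BK4}, where complex groups are treated: one replaces $\fh$ by a limit of its conjugates with a small orbit. A similar contrast between rank $1$ and higher rank is known for discrete subgroups \cite{EFLO}.

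Like \cite[Theorem 2.1]{FK}, our criteria concern all parabolic subgroups at once. When convergence fails, we do not list the individual parabolic subgroups or orbits for which it survives.

Section \ref{S1} contains the preliminaries. In Section \ref{S2} we state the main theorem and prove that the conditions are sufficient. Section \ref{S3} is about subalgebras, and Section \ref{S4} gives the necessity. In Section \ref{S5} we turn to spherical and symmetric spaces.

\section{Structure, parabolic subgroups and Schwartz spaces}\label{S1}

\subsection{Homogeneous spaces}
Let $G$ be the identity component of the group of real points of a connected reductive algebraic group. Let $H$ be an open subgroup of the intersection of $G$ with an algebraic subgroup. Put $Z=G/H$ and $z_0=eH$. \emph{We assume throughout that $H$ is unimodular and that the kernel of the action of $G$ on $Z$ is compact.} The second assumption is a normalization, since one may divide by the kernel.

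Let $G_1,\dots,G_m$ be the non-compact simple factors of $G$. We fix an Iwasawa decomposition $G=KAN_0$, with minimal parabolic subgroup $P_0=MAN_0$, Weyl group $W$ and half sum of positive roots $\rho$. An element of $\fg$ is hyperbolic if it is conjugate to an element of $\fa$. Parabolic subgroups are written $P=LN$, with opposite $\bar P=L\bar N$, and $\delta_P(l)=|\det\Ad(l)|_{\fn}|^{1/2}$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to bounded positive factors.

We fix a semi-algebraic norm $\|\cdot\|\geq1$ on $G$ which is proper, submultiplicative, bi-$K$-invariant and invariant under inversion. The letter $B$ denotes a large closed ball for this norm. We put
$$
|z|=\inf\{\|g\|:gz_0=z\},\qquad w(z)=1+\log|z|.
$$

The connected complex algebraic group with Lie algebra $\fh_\C$ fixes a generator of $\bigwedge^{\dim\fh}\fh$ and is normal in the stabilizer of that vector. Hence the complexification of $Z$ is quasi-affine. We may therefore fix a finite dimensional real representation $V_Z$ and an equivariant finite covering of an orbit in $V_Z$ by $Z$. In particular, orbits of unipotent subgroups are closed in $Z$, by the theorem of Kostant and Rosenlicht.

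The manifold $Z$ and its invariant density are semi-algebraic. Recall that a semi-algebraic, or globally subanalytic, function of one variable grows at most polynomially.

\begin{Lemma}\label{L CM}
For $S,T\geq1$ let $V(S,T)$ be the volumes of a semi-algebraic family of sets with respect to a semi-algebraic density. Assume that $V$ is finite, increases with $S$, and tends to $0$ as $T\to\infty$ for each $S$. Then there is an $\epsilon>0$ such that $V(T^\epsilon,T)\leq T^{-\epsilon}$ for large $T$.
\end{Lemma}

\begin{proof}
By \cite[Theorem 1.3 and Proposition 1.5]{CM} there are $r>0$ and a globally subanalytic function $g$ with $V(S,T)\leq T^{-r}$ for $T>g(S)$. The function $g$ grows at most polynomially.
\end{proof}

\subsection{Temperedness}
Let $\Xi$ be Harish-Chandra's basic spherical function. We use the following standard facts; see \cite{HC} and \cite{GV}. For $b,b'\in B$ and dominant $a\in A$,
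\begin{equation}\label{eq Xi}
\Xi(bgb')\asymp\Xi(g),\qquad a^{-\rho}\leq\Xi(a)\lesssim a^{-\rho}(1+\log\|a\|)^C,\qquad \vol(BaB)\asymp a^{2\rho}.
\end{equation}
Moreover, there is a $d\geq1$, which we fix, such that for every parabolic subgroup
\begin{equation}\label{eq HC}
\int_{\{n\in N:\ \log\|n\|\leq T\}}\Xi(n)\,dn\lesssim T^d\qquad(T\geq1).
\end{equation}

Let $\pi$ be the representation of $G$ on $L^2(Z)$. By \cite{CHH} it is tempered if the matrix coefficients of a dense subspace are $\lesssim\Xi$. Conversely, if it is tempered, then
\begin{equation}\label{eq CHH}
|\langle\pi(g)f,f\rangle|\leq\Xi(g)\|f\|_2^2\qquad\text{for $K$-invariant }f.
\end{equation}
We call $G_i$ a \emph{tempered factor} if $\pi|_{G_i}$ is tempered. Decomposition into irreducible representations shows that $\pi$ is tempered if and only if all factors are tempered.

If $Y$ acts on a space $V$ with real eigenvalues, we write $|V|_Y$ for the sum of their absolute values, with multiplicities. For a subalgebra $\fs\subset\fg$ and a hyperbolic $Y\in\fs$ we put
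$$
\beta_\fs(Y)=|\fs|_Y-|\fg/\fs|_Y=2|\fs|_Y-|\fg|_Y .
$$
Benoist and Kobayashi \cite[Theorem 2.9]{BK2} proved the following, for semisimple $G$ and any algebraic $H$: the representation $L^2(G/H)$ is tempered if and only if $\beta_\fh(Y)\leq0$ for all hyperbolic $Y\in\fh$. Since $\pi|_{G_i}$ is a multiple of $L^2(G_i/G_i\cap H)$, it follows that
\begin{equation}\label{eq BK}
G_i\text{ is tempered}\iff\beta_\fh(Y)\leq0\text{ for all hyperbolic }Y\in\fh\cap\fg_i .
\end{equation}
For such $Y$ the number $\beta_\fh(Y)$ is the same for the pairs $(\fg,\fh)$ and $(\fg_i,\fh\cap\fg_i)$.

\subsection{Generic orbits of unipotent radicals}
We need a form of the local structure theorem \cite{BLV}, \cite{KKS}, \cite{KK}. We include the moment map proof, which goes back to Knop. For a Levi subalgebra $\fl$, let $\fl_{\rm nc}$ be the sum of its non-compact simple ideals. Let $\cP$ be the algebra of functions on $Z$ that come from real polynomials on $V_Z$.

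\begin{Lemma}\label{L LST}
There are a parabolic subgroup $Q=L_QU\supset P_0$ with $A\subset L_Q$, a non-zero $Q$-eigenfunction $f_0\in\cP$, and an $L_Q$-stable submanifold $Z_0$ of $Z^\circ=\{f_0\neq0\}$ with the following properties.
\begin{enumerate}[(i)]
\item The action map $U\times Z_0\to Z^\circ$ is a diffeomorphism. The $U$-component $u(z)$ of $z$ has its matrix entries in $\cP[f_0^{-1}]$.
\item The algebra $\fl_{Q,\rm nc}$ acts trivially on $Z_0$. Hence $N_0z=Uz$ for $z\in Z^\circ$.
\item If $Q\neq P_0$, then there is a non-tempered factor of real rank at least $2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the non-zero $MN_0$-invariant $A$-eigenfunctions in $\cP$. Choose one, $f_0$, whose weight is orthogonal to as few simple roots as possible. Let $Q$ be the standard parabolic subgroup with these simple roots in its Levi factor. Then $f_0$ is a $Q$-eigenfunction. Identify $\fg^*$ with $\fg$, and let $X\in\fa$ correspond to the character $f_0(az)/f_0(z)$. No root of $\fu$ vanishes on $X$. The map
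$$
\mu:Z^\circ\to X+\fu,\qquad \mu(z)(\xi)=f_0(z)^{-1}\tfrac{d}{dt}\big|_{t=0}f_0(\exp(t\xi)z),
$$
is $Q$-equivariant. The map $u\mapsto\Ad(u)X$ is an isomorphism of varieties from $U$ onto $X+\fu$. This gives (i) with $Z_0=\mu^{-1}(X)$.

Suppose that (ii) fails. Then $\cP|_{Z_0}$ contains an $(N_0\cap L_Q)$-invariant $A$-eigenfunction whose weight is not orthogonal to some simple root of $L_Q$. Average its square over $M$, extend the result $U$-invariantly, and multiply by a high power of $f_0$. By (i) the product lies in $\cP$, and it contradicts the choice of $f_0$.

If $Q\neq P_0$, take a simple ideal $\fl_1\subset\fg_i$ of $\fl_{Q,\rm nc}$ and a hyperbolic $Y\neq0$ in $\fl_1$. Let $\fh_z$ be the stabilizer of a point $z\in Z_0$. By (i) and (ii) we have $|\fg/\fh_z|_Y=|\fu|_Y$, so $\beta_{\fh_z}(Y)=|\fl_Q|_Y>0$. Thus $G_i$ is not tempered. If it had real rank $1$, then $\fg_i=\fl_1$ would act trivially on $Z$.
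\end{proof}

\subsection{The Schwartz space and the Radon transform}
\begin{Defi}
The Schwartz space $\cC(Z)$ is the Fr\'echet space of all $\phi\in C^\infty(Z)$ with $w^r\,u\phi\in L^2(Z)$ for all $r\geq0$ and $u\in\mathcal U(\fg)$.
\end{Defi}

This is the space of \cite{Be}. For symmetric spaces it is the space used in \cite{FK}; see \cite[Section 17]{vdB}. Below, $\nu$ denotes a continuous seminorm on $\cC(Z)$, which may change from line to line.

For $\phi\in\cC(Z)$ we define the $K$-invariant majorant $\phi^\sharp(z)=\sup_{b\in B}|\phi(bz)|$. Then
\begin{equation}\label{eq sharp}
\|w^r\phi^\sharp\|_2\leq\nu(\phi)\quad(r\geq0),\qquad \phi^\sharp(z)\leq\nu(\phi)|z|^C .
\end{equation}
The first estimate is the Sobolev lemma for $g\mapsto\phi(gz)$, integrated over $z$. The second follows from the first for a larger ball, because $\vol(Bz)\gtrsim|z|^{-C}$.

Assume that $Q=P_0$ in Lemma \ref{L LST}. Then the unipotent radical of every parabolic subgroup $P=LN$ acts freely almost everywhere. We define the Radon transform by
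$$
\Rt_Pf(z)=\int_Nf(nz)\,dn .
$$
Let $dy$ be the measure on $N\backslash Z$ with $\int_Zf=\int_{N\backslash Z}\Rt_Pf\,dy$. It satisfies $d(ly)=\delta_P(l)^{-2}dy$. For $f_1,f_2\geq0$, Tonelli's theorem gives
\begin{equation}\label{eq unfold}
\int_{N\backslash Z}\Rt_Pf_1\,\Rt_Pf_2\,dy=\int_N\int_Zf_1(z)f_2(nz)\,dz\,dn .
\end{equation}

\begin{Defi}
A \emph{gauge} is an $N$-invariant semi-algebraic function $\kappa:Z\to[3,\infty)$; it need not be continuous. A function $\psi$ on $N\backslash Z$ is \emph{tempered} if $(\log\kappa)^{-r}\psi\in L^2(N\backslash Z)$ for some gauge and some $r$. It is \emph{rapidly decreasing} if $(\log\kappa)^r\psi\in L^2(N\backslash Z)$ for all gauges and all $r$.
\end{Defi}

We call a gauge \emph{adapted} if for some $C$
\begin{equation}\label{eq adapted}
\|n\|\leq\big(\kappa(z)\,|z|\,|nz|\big)^C\qquad(n\in N,\ \text{almost every }z).
\end{equation}
Adapted gauges exist. Indeed, we may assume $P\supset P_0$. Then $n=u(nz)u(z)^{-1}$, so we can take $\kappa=3+|f_0|^{-1}$ on $Z^\circ$.

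\section{Convergence of cuspidal integrals}\label{S2}

\subsection{Main theorem}
\begin{Thm}\label{T main}
\quad
\begin{enumerate}[(i)]
\item The following are equivalent, and they imply that $Q=P_0$.
\begin{enumerate}[a.]
\item For every parabolic subgroup $P=LN$, every $\phi\in\cC(Z)$ is integrable over the orbit $Nz$ for almost every $z\in Z$.
\item The same holds for $P=P_0$.
\item Every simple factor of real rank at least $2$ is tempered.
\end{enumerate}
\item Under the conditions in (i), the following are equivalent.
\begin{enumerate}[a.]
\item $\Rt_P\phi$ is tempered for all $P$ and all $\phi\in\cC(Z)$.
\item $\Rt_{P_0}\phi$ is tempered for all $\phi\in C_c^\infty(Z)$.
\item $L^2(Z)$ is tempered.
\end{enumerate}
\item Under the conditions in (i), the following are equivalent.
\begin{enumerate}[a.]
\item $\Rt_P\phi$ is rapidly decreasing for all $P$ and all $\phi\in\cC(Z)$.
\item $\Rt_{P_0}\phi\in L^2(N_0\backslash Z)$ for all $\phi\in C_c^\infty(Z)$.
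\item $\int_H\Xi(h)\,dh<\infty$.
\end{enumerate}
\end{enumerate}
Moreover, (iii)c $\Rightarrow$ (ii)c $\Rightarrow$ (i)c holds for every $Z$.
\end{Thm}

In each part the implication a $\Rightarrow$ b is trivial. We prove c $\Rightarrow$ a in this section and b $\Rightarrow$ c in Section \ref{S4}. Note that (i)c implies $Q=P_0$ by Lemma \ref{L LST}(iii).

\subsection{An estimate for tempered spaces}
\begin{Prop}\label{P estimate}
Let $L^2(Z)$ be tempered and let $\kappa$ be an adapted gauge for $P$. For all measurable $K$-invariant $f\geq0$,
$$
\|(\log\kappa)^{-d}\Rt_Pf\|_{L^2(N\backslash Z)}\lesssim\|w^df\|_{L^2(Z)} .
$$
\end{Prop}

\begin{proof}
For $j\geq0$ let $f_j$ be the part of $f$ where $2^j\leq w<2^{j+1}$. It is $K$-invariant. If $\log\kappa(z)<2^{i+1}$ and $f_j(z)f_j(nz)\neq0$, then $\log\|n\|\leq C2^{i+j}$ by (\ref{eq adapted}). By (\ref{eq unfold}), (\ref{eq CHH}) and (\ref{eq HC}),
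$$
\int_{\log\kappa<2^{i+1}}(\Rt_Pf_j)^2\,dy
\leq\int_{\log\|n\|\leq C2^{i+j}}\langle\pi(n)f_j,f_j\rangle\,dn
\lesssim2^{d(i+j)}\|f_j\|_2^2 .
$$
Multiplying by $2^{-2di}$ and summing over $i\geq0$ gives
$$
\|(\log\kappa)^{-d}\Rt_Pf_j\|_2\lesssim2^{dj/2}\|f_j\|_2\leq2^{-dj/2}\|w^df\|_2 .
$$
Now sum over $j$.
\end{proof}

Taking $f=\phi^\sharp$ proves c $\Rightarrow$ a in Theorem \ref{T main}(ii).

\subsection{Proof of the convergence}\label{SS conv}
Assume (i)c. We show that $\Rt_Pf$ is finite almost everywhere for every $K$-invariant $f\geq0$ with $w^df\in L^2(Z)$. With $f=\phi^\sharp$ this gives (i)a. The method is to lift $f$ to a tempered space.

Let $I$ index the non-tempered factors; they all have real rank $1$. For $i\in I$ the group $H\cap G_i$ is not amenable, so it lies in no proper parabolic subgroup of $G_i$. By \cite{BT} it is reductive. Hence $\fh\cap\fg_i$ has exactly one non-compact simple ideal $\fr_i$. This ideal is normalized by $H$, and $\fr_i\neq\fg_i$. Let $R_i$ be the corresponding connected subgroup, $R=\prod_IR_i$, and $H'=Z_H(R)$. Then $RH'$ has finite index in $H$, and $H'$ is unimodular. The algebra $\fh'\cap\fg_i$ has no non-zero hyperbolic elements for $i\in I$, and equals $\fh\cap\fg_i$ for $i\notin I$. By (\ref{eq BK}), $L^2(G/H')$ is tempered.

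Let $\cX_i$ be the Riemannian symmetric space of $G_i$. It has negative curvature, so $R_i$ has a unique totally geodesic orbit $\cY_i$. The boundary $\partial\cY_i$ is a proper subsphere of $\partial\cX_i$. Put $\cX=\prod_I\cX_i$ and $\cY=\prod_I\cY_i$. The group $H$ preserves $\cY$, the subgroup $H'$ fixes it pointwise, and $H/H'$ acts properly and transitively on it. The nearest point projection $\pr:\cX\to\cY$ is $H$-equivariant and does not increase distances. After changing the base point of $Z$ we may assume that the $K$-fixed point $o$ lies in $\cY$. For $s>0$ define
$$
f_s(gH')=\begin{cases}f(gH)&\text{if }\mathrm{dist}(\pr(g^{-1}o),o)\leq s,\\0&\text{otherwise.}\end{cases}
$$
This function is $K$-invariant.

The distance condition cuts out sets of one and the same finite measure from all fibres of $G/H'\to Z$. Suppose that $g$ satisfies it, and write $g=g_1h$ with $h\in H$ and $\log\|g_1\|\leq w(gH)$. Then $\mathrm{dist}(ho,o)\leq s+Cw(gH)$, and hence $w(gH')\lesssim w(gH)$. So $w^df_s\in L^2(G/H')$. By Proposition \ref{P estimate}, for almost every $g\in G$ we have $\int_Nf_s(ngH')\,dn<\infty$ for all $s\in\mathbb N$.

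The $i$-th component of the set $g^{-1}No$ is a point or a horosphere. In the second case its centre is $g^{-1}\xi_i$, where $\xi_i\in\partial\cX_i$ is fixed by $P$. For almost every $g$ this centre is not in $\partial\cY_i$. The projection onto $\cY_i$ extends continuously to $\partial\cX_i\setminus\partial\cY_i$, so the horosphere then has bounded projection. Thus for large $s$ we have $f(ngH)=f_s(ngH')$ for all $n\in N$, and $\Rt_Pf(gH)<\infty$.

\subsection{Proof of the rapid decay}\label{SS decay}
Let $\1_S$ be the characteristic function of $\{|z|\leq S\}$. We put
$$
F_S(g)=\langle\pi(g)\1_S,\1_S\rangle,\qquad \cA F_S(a)=a^\rho\int_{N_0}F_S(an)\,dn\quad(a\in A).
$$
The function $F_S$ is non-negative and bi-$K$-invariant. The usual properties of the Abel transform $\cA$ extend to such functions by monotone convergence. So $\cA F_S$ is $W$-invariant and $\int_GF_S\,\Xi=\int_A\cA F_S$.

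If $0\leq\varphi\in C_c(G)$ is non-zero and $f(gH)=\int_H\varphi(gh)\,dh$, then by (\ref{eq Xi})
$$
\int_G\langle\pi(g)f,f\rangle\Xi(g)\,dg=\int_H\int_G\int_G\varphi(x)\varphi(x')\Xi(xhx'^{-1})\,dx\,dx'\,dh\asymp\int_H\Xi .
$$
For large $S$ the function $\1_S$ lies between two such functions $f$. Therefore
\begin{equation}\label{eq strong}
\int_H\Xi<\infty\iff\int_GF_S\,\Xi=\int_A\cA F_S<\infty\text{ for all }S .
\end{equation}

Suppose next that $Q=P_0$ and that $\Rt_P\1_S\in L^2(N\backslash Z)$ for all $S$. By (\ref{eq unfold}), the integral $\int_{\kappa>T}(\Rt_P\1_S)^2$ is the volume of the set of $(n,z)$ with $|z|\leq S$, $|nz|\leq S$ and $\kappa(z)>T$. So Lemma \ref{L CM} gives, for each gauge $\kappa$, an $\epsilon>0$ such that
\begin{equation}\label{eq tail}
\int_{\kappa>T}(\Rt_P\1_S)^2\,dy\leq T^{-\epsilon}\qquad(S\leq T^\epsilon,\ T\text{ large}).
\end{equation}

Now assume (iii)c. For each $S$ there is an $S'$ with $F_S(g)\leq F_{S'}(bgb')$ for all $b,b'\in B$. By (\ref{eq Xi}), for dominant $a$,
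$$
F_S(a)\lesssim a^{-2\rho}\int_{BaB}F_{S'}\lesssim a^{-\rho}\int_GF_{S'}\,\Xi\lesssim\Xi(a).
$$
Hence $L^2(Z)$ is tempered. We may assume $P\supset P_0$. Then $\int_NF_S\lesssim\int_A\cA F_{S'}<\infty$, so $\Rt_P\1_S\in L^2$ by (\ref{eq unfold}), and (\ref{eq tail}) holds.

Let $\phi\in\cC(Z)$ and let $\kappa$ be a gauge. Enlarging $\kappa$, we may assume that it is adapted. For large $j$ we estimate $\Rt_P\phi^\sharp$ in $L^2$ on the set $e^j<\kappa\leq e^{j+1}$. Write $\phi^\sharp=f'+f''$, where $f'$ is the part with $|z|\leq e^{\eta j}$. By (\ref{eq sharp}) we can fix $0<\eta\leq\epsilon$ so that $f'\leq\nu(\phi)e^{\epsilon j/4}$. By (\ref{eq tail}), the contribution of $f'$ is at most $\nu(\phi)e^{-\epsilon j/4}$. By Proposition \ref{P estimate}, that of $f''$ is
$$
\lesssim j^d\|w^df''\|_2\lesssim j^{d-r}\|w^{d+r}\phi^\sharp\|_2
$$
for every $r$. That proposition also covers the finitely many remaining $j$. Summation gives
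\begin{equation}\label{eq rapid}
\|(\log\kappa)^r\Rt_P\phi^\sharp\|_2\leq\nu(\phi)\qquad(r\geq0),
\end{equation}
which proves (iii)a.

\section{Non-tempered subalgebras}\label{S3}
In this section $\fg$ is semisimple and $\fh$ is an arbitrary subalgebra.

\subsection{Reduction to rank one}
\begin{Prop}\label{P rank one}
Assume that $\beta_\fh(Y)>0$ for some hyperbolic $Y\in\fh$. Then there are a parabolic subalgebra $\fp=\fl+\fn$, with $[\fl,\fl]$ of real rank $1$, and a non-compact simple subalgebra $\fr\subset\fl\cap\fh$ such that
\begin{enumerate}[(i)]
\item $2|\fr|_Y>|\fl|_Y$ for all non-zero hyperbolic $Y\in\fr$;
\item $\fh+\fz_\fg(\fr)+\fp=\fg$.
\end{enumerate}
\end{Prop}

We prepare the proof with two lemmas. The second is a known rigidity result; see \cite{PR} and \cite{Co}.

\begin{Lemma}\label{L module}
Let $\fr$ be simple of real rank $1$ and let $Y\in\fr$ be hyperbolic and non-zero. If $V\neq0$ is a finite dimensional $\fr$-module on which $Y$ is invertible, then $2|V|_Y\geq|\fr|_Y$.
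\end{Lemma}

\begin{proof}
Normalize $Y$ by $\alpha(Y)=2$, where $\alpha$ is an indivisible root of $\fr$. Every non-zero $E\in\fr_\alpha$ lies in an $\mathfrak{sl}_2$-triple with neutral element $Y$. Hence all eigenvalues of $Y$ on $V$ are odd, the eigenspaces $V_{\pm1}$ are non-zero, and $E:V_{-1}\to V_1$ is bijective. For $0\neq v\in V_{-1}$ the map $E\mapsto Ev$ is therefore injective, and $|V|_Y\geq2\dim\fr_\alpha$. If $2\alpha$ were a root, then $Y/2$ would have integer eigenvalues, which is not the case. So $|\fr|_Y=4\dim\fr_\alpha$.
\end{proof}

\begin{Lemma}\label{L rigid}
Let $\fs_j\to\fs$ be subalgebras of $\fg$ and let $\fr\subset\fs$ be semisimple. Then there are $g_j\to e$ with $\fr\subset\Ad(g_j)\fs_j$ for large $j$.
\end{Lemma}

\begin{proof}
Let $\fc$ be an $\fr$-stable complement of $\fs$. A subalgebra near $\fs$ is the graph of a small linear map $\fs\to\fc$. Let $\tau$ be its restriction to $\fr$, viewed as a $1$-cochain. To first order, conjugation by $\exp\fc$ changes $\tau$ by an arbitrary coboundary. By the implicit function theorem, a small conjugation moves $\tau$ into a fixed complement of the coboundaries. On this complement the differential $\partial$ is injective, because $H^1(\fr,\fc)=0$. Since the graph is closed under brackets, $\|\partial\tau\|\lesssim\|\tau\|^2$. Hence $\tau=0$.
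\end{proof}

\subsection{Proof of Proposition \ref{P rank one}}
\emph{Step 1: a limit subalgebra.}
Call a hyperbolic element $Y$ of a subalgebra $\fs$ \emph{bad} if $\beta_\fs(Y)>0$. Consider the subalgebras in the closure of $\Ad(G)\fh$ in the Grassmannian that contain a bad element. Choose one, $\fs$, whose $G$-orbit has minimal dimension. Let $\ft$ be its normalizer, which is an algebraic subalgebra.

We claim that for every bad $Y\in\fs$ the algebra $\ft$ contains the part $\fa_Y+\fn_Y$ of some Iwasawa decomposition of $\fz_\fg(Y)$. Let $G_Y$ be the identity component of the centralizer of $Y$. Every subalgebra in the closure of $G_Y\fs$ contains $Y$ and has the same eigenvalues of $\ad Y$ as $\fs$. A connected triangular group has a fixed point in each compact invariant subset of a projective space. So some $\fs'$ in this closure is normalized by $\fa_Y+\fn_Y$. Orbits in the boundary of $G\fs$ have smaller dimension, so $\fs'\in G\fs$. Since $\ad Y$ is semisimple, all $G_Y$-orbits in the set of $Y$-fixed points of $G\fs$ are open in that set, and hence closed. Thus $\fs'\in G_Y\fs$, which proves the claim.

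In particular, we may choose the maximal split subalgebra $\fa$ of $\fg$ inside $\ft$, in such a way that $\fb=\fa\cap\fs$ contains a bad element.

\medskip
\emph{Step 2: the roots of $\ft$.}
A \emph{line} is the set of roots of $\fa$ proportional to a given root $\alpha$. We call it \emph{complete} if $\ft$ contains $\bigoplus_{c>0}\fg_{c\alpha}$ or $\bigoplus_{c<0}\fg_{c\alpha}$. If $Y\in\fb$ is bad, then $\fa$ and $\fa_Y$ are maximal split in the algebraic subalgebra $\ft\cap\fz_\fg(Y)$, and are therefore conjugate in it. Hence
\begin{equation}\label{eq complete}
\text{every line that vanishes on a bad element of $\fb$ is complete.}
\end{equation}

By \cite{BT} there is a parabolic subalgebra $\fl'+\fn'\supset\ft$ whose nilradical $\fn'$ contains the unipotent radical of $\ft$. We choose $\fl'$ so that $\ft'=\ft\cap\fl'$ is a reductive Levi subalgebra of $\ft$ containing $\fa$. Let $\theta$ be a Cartan involution that preserves $\ft'$ and equals $-1$ on $\fa$. Then all root spaces of a complete line of $\fl'$ lie in $\ft'$.

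We say that a line \emph{meets} $\ft'$ if one of its root spaces has non-zero intersection with $\ft'$. If $\alpha|_\fb\neq0$, then $\ft\cap\fg_\alpha\subset[\fb,\ft]\subset\fs$. For a root vector $E\in\fg_\alpha$, the element $[E,\theta E]$ is a non-zero multiple of the coroot $\alpha^\vee$. Hence
\begin{equation}\label{eq coroot}
\text{if the line of $\alpha$ meets $\ft'$ and $\alpha|_\fb\neq0$, then $\alpha^\vee\in\fb$.}
\end{equation}

Since $\fb$ acts trivially on $\ft/\fs$, we have on $\fb$
$$
\beta(Y):=\beta_\fs(Y)=\beta_\ft(Y)=\sum c_\alpha|\alpha(Y)|,
$$
where $\alpha$ runs over representatives of the lines and $c_\alpha$ is computed from $\ft$. Here $c_\alpha\geq0$ for complete lines, $c_\alpha>0$ for complete lines of $\fl'$, and $c_\alpha\leq0$ for lines that do not meet $\ft'$. As $\beta$ takes a positive value, some line meets $\ft'$ and does not vanish on $\fb$.

\medskip
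\emph{Step 3: there are $\fp=\fl+\fn$ and $\fr\subset\fl\cap\fs$ as in (i), with $\bar\fn\subset\ft$.}

Suppose first that all lines are complete. Then $\ft$ contains $\fn'$ and all root spaces of $\fl'$. Choose a positive system in which the roots of $\fn'$ are negative, and a simple root $\gamma$ of $\fl'$ with $\gamma|_\fb\neq0$. Let $\fp$ be the standard parabolic subalgebra whose Levi subalgebra has the single simple root $\gamma$. Then $\fr=\fl_{\rm nc}$ has the required properties.

Now suppose that some line is not complete. By (\ref{eq complete}), near a bad element the terms of $\beta$ from incomplete lines are linear. The other terms are convex. So the continuous function $\max(\beta,0)$ is locally convex where it is positive, and therefore convex on $\fb$. It is thus a seminorm, and $\fb_0=\{Y\in\fb:\beta(Y)\leq0\}$ is a proper subspace. By (\ref{eq complete}) the kernel in $\fb$ of each incomplete line lies in $\fb_0$. Hence it equals $\fb_0$, and $\fb_0$ is a hyperplane.

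On $\fb_0$ all terms of $\beta$ are now non-negative, so they all vanish. In particular the complete lines of $\fl'$ vanish on $\fb_0$. So every line that meets $\ft'$ vanishes on $\fb_0$. If such a line does not vanish on $\fb$, then by (\ref{eq coroot}) its coroots span the orthogonal complement of $\fb_0$ in $\fb$. There is thus exactly one such line, say that of $\gamma$. The element $Y=\gamma^\vee\in\fb$ is bad, and all other lines that meet $\ft'$ vanish on it.

Choose $X\in\ker\gamma$ on which the roots of $\fn'$ are negative and only the line of $\gamma$ vanishes. Let $\fl$, $\fn$ and $\bar\fn\supset\fn'$ be the sums of the zero, positive and negative eigenspaces of $\ad X$. Let $\fr$ be generated by the root vectors of $\ft$ in the line of $\gamma$. It is the non-compact simple ideal of the reductive algebra $\ft\cap\fl$, and $\fr\subset\fs$. Consider the $\fr$-module $V=\bar\fn/(\bar\fn\cap\ft)$. Since $\ft\cap\fn\subset\ft'$, the element $Y$ acts trivially on $\ft\cap\fn$. Therefore
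$$
0<\beta(Y)=2\big(|\fr|_Y+|\bar\fn|_Y-|V|_Y\big)-\big(|\fl|_Y+2|\bar\fn|_Y\big)=2|\fr|_Y-|\fl|_Y-2|V|_Y .
$$
This proves (i), because $\fr$ has real rank $1$. As $\fr\subset\fl$, it also shows that $2|V|_Y<|\fr|_Y$. By (\ref{eq complete}), the root spaces in $\bar\fn$ on which $Y$ vanishes lie in $\ft$. So $Y$ is invertible on $V$, and $V=0$ by Lemma \ref{L module}.

\medskip
\emph{Step 4: return to $\fh$.}
The algebra $\bar\fn$ is the sum of $\bar\fn\cap\fz_\fg(\fr)$ and $[\fr,\bar\fn]\subset[\fs,\ft]\subset\fs$. Hence $\fs+\fz_\fg(\fr)+\fp=\fg$. By Lemma \ref{L rigid} there are conjugates of $\fh$ that contain $\fr$ and are arbitrarily close to $\fs$. If close enough, they satisfy the same equality. Conjugating back finishes the proof. \qed

\section{Divergence of cuspidal integrals}\label{S4}

\subsection{A Schwartz function with divergent integrals}
\begin{Prop}\label{P divergence}
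Let $X$ be hyperbolic, and let $P=LN$ be the parabolic subgroup for which $\fl$ and $\fn$ are the sums of the zero and the positive eigenspaces of $\ad X$. Let $R\subset L$ be a connected semisimple subgroup. Assume that $X$ is conjugate to $Y=Y'+Y''$, where $Y'\in\fr$ and $Y''\in\fz(\fl)$ are hyperbolic, and that
$$
\lambda:=2|\fr|_Y-|\fl|_Y>0 .
$$
Let $D\subset Z$ be a compact set of $R$-fixed points. Then there is a non-negative $\phi\in\cC(Z)$ such that $\int_N\phi(gnz)\,dn=\infty$ for all $g\in B$ and $z\in D$.
\end{Prop}

\begin{proof}
We construct large sets $E_T\subset N$ for which $BE_TD$ has small volume. Write $a_t=\exp(tX)$ and $X=\Ad(g_0)Y$. Let $x$ and $y$ be the traces of $\ad X$ and $\ad Y$ on $\fn$, so that $|\fg|_Y=2x$. Let $\fc$ be a $Y$-stable complement of $\fr+\bar\fn$ in $\fg$, and let $c$ be the sum of the positive eigenvalues of $Y$ on $\fc$. The trace of $Y$ on $\fc$ is $y$, so $2c=|\fc|_Y+y$. Hence
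\begin{equation}\label{eq exponent}
x+y-2c=\tfrac12|\fg|_Y-|\fc|_Y=|\fr|_Y+|\bar\fn|_Y-\tfrac12|\fg|_Y=\lambda/2 .
\end{equation}
In what follows $\Omega$ denotes a compact subset of $G$, independent of $t$ and $T$, which may grow from line to line.

The set $\bar PN$ is open, dense and right $P$-invariant. So there is an $\bar n_0\in\bar N$ with $g_0\bar n_0\in\bar PN$. The map
$$
\fc\times\bar N\times R\to G,\qquad(\xi,\bar n,r)\mapsto g=g_0\exp(\xi)\bar nr,
$$
is a local diffeomorphism at $(0,\bar n_0,e)$. Restrict it to a small compact neighbourhood of this point. For $t\geq0$ impose also $\|e^{t\,\ad Y}\xi\|\leq1$. The resulting elements $g=\bar pn$ fill a set of volume $\gtrsim e^{-ct}$ inside a fixed compact subset of $\bar PN$. Their components $n$ therefore fill a set $N_t\subset N$ of volume $\gtrsim e^{-ct}$. Since $a_t\bar p^{-1}a_t^{-1}$ is bounded,
$$
a_tn=(a_t\bar p^{-1}a_t^{-1})\,g_0\exp(e^{t\,\ad Y}\xi)\exp(tY)\bar nr\in\Omega\exp(tY)\bar nr .
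$$

Fix $\eta\in(0,1)$ so small that $X+\eta Y'$ and $X-\eta Y''$ have positive eigenvalues on $\fn$. For $T\in\mathbb N$ put $t=\eta T$ and $E_T=a_TN_ta_T^{-1}$. Then $\vol(E_T)\gtrsim e^{xT-ct}$. With $b_T=\exp(tY''-TX)$ we have
$$
\exp(tY)\bar nr\,a_T^{-1}=b_T\,\big[\exp(TX+tY')\,\bar n\exp(-TX-tY')\big]\,\exp(tY')r .
$$
The middle factor is bounded and the last lies in $R$. So $E_T\subset a_{T-t}\Omega b_T\Omega R$, and
$$
B^3E_TD\subset\Omega a_{T-t}\Omega b_T\Omega z_0 .
$$
By (\ref{eq Xi}), the sets $\Omega a_{T-t}\Omega$ and $\Omega b_T\Omega$ are covered by $\lesssim e^{x(T-t)}$ and $\lesssim e^{xT-yt}$ left translates of $B$. Hence $B^3E_TD$ is covered by $\lesssim e^{2xT-(x+y)t}$ translates of $Bz_0$. By (\ref{eq exponent}),
\begin{equation}\label{eq small}
\vol(B^3E_TD)\lesssim e^{-\lambda\eta T/2}\,\vol(E_T)^2 .
\end{equation}

Let $\phi_T$ be the convolution of the characteristic function of $B^2E_TD$ with a fixed smooth probability density on $G$ supported in $B$. Then $\phi_T=1$ on $BE_TD$. For each $u\in\mathcal U(\fg)$ the functions $u\phi_T$ are uniformly bounded and supported in $B^3E_TD$, where $w\lesssim T$. By (\ref{eq small}), the series $\phi=\sum_{T\geq1}\phi_T/\vol(E_T)$ converges in $\cC(Z)$. Each of its terms contributes at least $1$ to $\int_N\phi(gnz)\,dn$.
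\end{proof}

\subsection{End of the proof of Theorem \ref{T main}(i)}
Assume that there is a non-tempered factor of real rank at least $2$. We choose $P$, $R$ and $D$ as follows.

If $Q\neq P_0$, take $P=Q$ and $\fr=\fl_{Q,\rm nc}$. Let $D$ be a compact subset of $Z_0$ with non-empty interior.

If $Q=P_0$, apply Proposition \ref{P rank one} to $\fh\cap\fg_i\subset\fg_i$, for a non-tempered $G_i$ of real rank at least $2$. Extend the resulting parabolic subalgebra to one of $\fg$ by taking minimal ones in the other factors. Let $D$ be the image in $Z$ of a compact neighbourhood of $e$ in $Z_G(R)$.

In both cases $\fl$ contains a maximal split subalgebra $\fa'=(\fa'\cap\fr)\oplus(\fa'\cap\fz(\fl))$, and $2|\fr|_Y>|\fl|_Y$ for all $Y\in\fa'\setminus\fz(\fl)$. In both cases $\fl$ also has a root $\gamma$ belonging to a simple ideal $\fg_i\not\subset\fl$. An element $X$ that defines $P$ has a non-zero component in $\fg_i$. The Weyl group of $\fg_i$ acts irreducibly, so some Weyl conjugate $Y$ of $X$ satisfies $\gamma(Y)\neq0$. Thus Proposition \ref{P divergence} applies and gives a function $\phi$.

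In the first case, $\phi$ is not integrable over $N_0z=Uz$ for $z\in UD$, which is a set of positive measure.

In the second case, $(B\cap P)D$ contains an open neighbourhood $O$ of $z_0$, by Proposition \ref{P rank one}(ii). As $P$ normalizes $N$, we have $\Rt_P\phi=\infty$ on $O$. Statement (i)b does not change if $P_0$ is replaced by a conjugate, so we may assume $P_0\subset P$. Then
$$
\Rt_{P_0}\phi(z)=\int_{N_0\cap L}\Rt_P\phi(nz)\,dn=\infty\qquad(z\in O).
$$
So (i)b fails in both cases. \qed

\begin{Rem}
The words ``almost every'' cannot be dropped from (i)a. The space $\SL(3,\R)/\SL(2,\R)$ is tempered, but Proposition \ref{P divergence} applies to it with $X=\mathrm{diag}(1,1,-2)$, $R=H$ and $D=\{z_0\}$.
\end{Rem}

\subsection{End of the proof of Theorem \ref{T main}(ii)}
Assume (ii)b and let $Y\in\fh$ be hyperbolic. By (\ref{eq BK}) it suffices to show that $\beta_\fh(Y)\leq0$. Let $X\in\fa$ be the dominant conjugate of $Y$. Then $a_t=\exp(tX)$ fixes a translate $z_1$ of $z_0$. Let $\Omega$ be a compact neighbourhood of $z_1$. As in \cite{BK2}, linearization at $z_1$ shows that
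$$
\vol\{z\in\Omega:a_tz\in\Omega\}\gtrsim e^{-t|\fg/\fh|_Y/2}.
$$
Take $0\leq\phi\in C_c^\infty(Z)$ with $\phi\geq1$ on $B\Omega$. Let $\psi=\Rt_{P_0}\phi$, and choose $\kappa$ and $r\geq0$ with $(\log\kappa)^{-r}\psi\in L^2$. By Lemma \ref{L CM}, $\vol\{z\in\Omega:\kappa(z)>T\}\leq T^{-\epsilon}$ for large $T$. Hence, if $C$ is large, the set
$$
E_t=\{z\in\Omega:\ a_tz\in\Omega,\ \kappa(z)\leq e^{Ct},\ \kappa(a_tz)\leq e^{Ct}\}
$$
still has volume $\gtrsim e^{-t|\fg/\fh|_Y/2}$ for large $t$.

If an $N_0$-orbit $y$ meets $E_t$, then $\psi(y)\gtrsim1$, and the intersection has measure at most $a_t^{-2\rho}\psi(a_ty)$. By the Cauchy--Schwarz inequality and the rule $d(ay)=a^{-2\rho}dy$,
$$
\vol(E_t)\lesssim a_t^{-2\rho}\int_{\kappa(y),\,\kappa(a_ty)\leq e^{Ct}}\psi(y)\psi(a_ty)\,dy\lesssim t^{2r}a_t^{-\rho}=t^{2r}e^{-t|\fg|_Y/4}.
$$
Thus $|\fg|_Y\leq2|\fg/\fh|_Y$, that is, $\beta_\fh(Y)\leq0$. \qed

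\subsection{End of the proof of Theorem \ref{T main}(iii)}
Assume (iii)b, and identify $N_0\backslash Z^\circ$ with $Z_0$. Choose a basis of $A$-weight vectors in $V_Z$. The stabilizer in $A$ of a point is the common kernel of the weights of its non-zero coordinates. The coordinates of $u(z)^{-1}z$ lie in $\cP[f_0^{-1}]$, so each is identically zero or almost nowhere zero. Hence almost all points of $Z_0$ have the same stabilizer $A_0=\exp\fa_0$.

A semi-algebraic section now identifies $Z_0$, up to a null set, with a product $A/A_0\times Z_1$. The rule $d(ay)=a^{-2\rho}dy$ shows that $\rho$ vanishes on $\fa_0$, and that $dy=b^{-2\rho}\,db\,dz_1$ for some measure $dz_1$. For large $S$ put $\psi(b,z_1)=b^{-\rho}\Rt_{P_0}\1_S(bz_1)$. This function is square integrable for $db\,dz_1$. By (\ref{eq unfold}),
\begin{equation}\label{eq auto}
\cA F_S(a)=\int_{Z_1}\int_{A/A_0}\psi(b,z_1)\psi(ab,z_1)\,db\,dz_1 .
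\end{equation}

So $\cA F_S$ is a function on $A/A_0$ which is positive at $e$ and vanishes at infinity. Since it is $W$-invariant, it is constant on each Weyl conjugate of $A_0$. This forces $\fa_0$ to be $W$-stable. All Weyl conjugates of $\rho$ then vanish on $\fa_0$, so $\fa_0$ is central. Hence $A_0$ acts trivially on $Z$, and $A_0=\{e\}$.

The function $3\|b\|$ is a gauge. By (\ref{eq tail}), $(1+\log\|b\|)^r\psi$ is square integrable for all $r$. From (\ref{eq auto}) and the Cauchy--Schwarz inequality we obtain
$$
\int_A\cA F_S=\int_{Z_1}\Big(\int_A\psi(b,z_1)\,db\Big)^2dz_1<\infty .
$$
Now (iii)c follows from (\ref{eq strong}). \qed

\section{Spherical and symmetric spaces}\label{S5}

\subsection{Real spherical spaces}
Assume that $P_0$ has an open orbit in $Z$. The open $P_0$-orbits are then finite in number, and their union has full measure. We call $P=LN$ \emph{generic} if $Pz_0$ is open. In that case $Z_P=N\backslash Pz_0$ is a homogeneous space for $L$, with base point $y_0$. When $Q=P_0$, we define for $y\in Z_P$
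$$
|y|=\inf_{ly_0=y}\|l\|,\quad w_P(y)=1+\log|y|,\quad v_P(y)=\vol\big((B\cap L)y\big),\quad d_P(y)=\inf_{z\in y}w(z).
$$

\begin{Thm}\label{T spherical}
Let $Z$ be real spherical.
\begin{enumerate}[(i)]
\item The integrals (\ref{eq intro}) converge absolutely for all generic $P$, all $\phi\in\cC(Z)$ and all $g\in G$ if and only if every simple factor of real rank at least $2$ is tempered. In that case $N\cap H=\{e\}$, and they define a continuous map $\cC(Z)\to C^\infty(G/N)$.
\item $L^2(Z)$ is tempered if and only if, in addition, for all generic $P$ and all $r\geq0$ there is an estimate
$$
|\Rt_P\phi|\leq\nu(\phi)\,v_P^{-1/2}\,w_P^{\,d}\,d_P^{-r}\quad\text{on }Z_P .
$$
\item $\Xi$ is integrable over $H$ if and only if, in addition, for all generic $P$ and all $r\geq0$ there is an estimate
$$
|\Rt_P\phi|\leq\nu(\phi)\,v_P^{-1/2}\,w_P^{-r}\quad\text{on }Z_P .
$$
\end{enumerate}
\end{Thm}

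\begin{proof}
Assume the condition on the factors. The normal subgroup $N$ of $P$ acts freely at some point of $Pz_0$, hence at all of them. By Section \ref{SS conv}, the function $n\mapsto\phi^\sharp(pnz_0)$ is integrable for almost every $p\in P$. For $p$ near $e$ and $B$ large, it dominates $|\phi(gnz_0)|$ for all $g$ in a given compact set. The same applies to the derivatives of $\phi$. This gives convergence and smoothness, and the Banach--Steinhaus theorem gives continuity. If the condition fails, Theorem \ref{T main} yields divergence at a point $gz_0$ of an open $P_0$-orbit. This is divergence of (\ref{eq intro}) for the generic subgroup $g^{-1}P_0g$. So (i) holds.

The orbit $Nz_0$ is closed and free. Hence the semi-algebraic function $T\mapsto\sup\{\|n\|:|nz_0|\leq T\}$ is finite, and grows at most polynomially. Let $z\in y=ly_0$, and write $z=ln_1z_0$ and $nz=ln_2z_0$. Then $n=ln_2n_1^{-1}l^{-1}$. This shows that $\kappa=3|y|$ satisfies (\ref{eq adapted}) on $Pz_0$. We extend it by an adapted gauge on the complement.

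For $b\in B\cap L$ we have $d_P(y)^r|\Rt_P\phi(y)|\lesssim\Rt_P(w^r\phi^\sharp)(by)$. Therefore
$$
v_P(y)\,d_P(y)^{2r}|\Rt_P\phi(y)|^2\lesssim\int_{(B\cap L)y}\Rt_P(w^r\phi^\sharp)^2 .
$$
The estimate in (ii) now follows from Proposition \ref{P estimate}. The one in (iii) follows from the case $r=0$ of this inequality and (\ref{eq rapid}).

For the converses we use only minimal $P$ and $\phi\in C_c^\infty(Z)$. For such $P$ the set $\{w_P\leq T\}$ is covered by $\lesssim T^{\dim A}$ sets $(B\cap L)y$. So $\int_{Z_P}v_P^{-1}w_P^{-r}<\infty$ for large $r$. Each open $P_0$-orbit is a translate of $Pz_0$ for a generic minimal $P$. Hence the estimates imply conditions (ii)b and (iii)b of Theorem \ref{T main}, respectively.
\end{proof}

\subsection{Symmetric spaces}
Let $H$ be open in the fixed point group of an algebraic involution $\sigma$. A $\sigma$-parabolic subgroup $P=M_PA_PN$ is generic. Taking $L=M_PA_P=P\cap\sigma P$, with $\sigma$-stable factors, we have $Z_P=L/L\cap H$. As in \cite{FK}, put
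$$
\Ht_P\phi(l)=\delta_P(l)\int_N\phi(lnz_0)\,dn=\delta_P(l)^{-1}\Rt_P\phi(ly_0),
$$
and let $C^\infty_{\rm temp}$ denote the space of smooth functions that are tempered as distributions.

\begin{Cor}\label{C symmetric}
Let $Z$ be a symmetric space.
\begin{enumerate}[(i)]
\item The integrals (\ref{eq intro}) converge absolutely for all $\sigma$-parabolic subgroups, all $\phi\in\cC(Z)$ and all $g$ if and only if $\beta_\fh\leq0$ on the hyperbolic elements of $\fh\cap\fg_i$ whenever $\fg_i$ has real rank at least $2$.
\item All $\Ht_P$ are continuous maps $\cC(Z)\to C^\infty_{\rm temp}(L/L\cap H)$ if and only if $\beta_\fh\leq0$. In that case $\phi\mapsto\Ht_P\phi|_{M_P}$ is a continuous map into $\cC(M_P/M_P\cap H)$.
\item All $\Ht_P$ are continuous maps $\cC(Z)\to\cC(L/L\cap H)$ if and only if $\beta_\fh(Y)<0$ for every non-zero hyperbolic $Y\in\fh$.
\end{enumerate}
\end{Cor}

\begin{proof}
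The conditions in (i) and (ii) are those of Theorem \ref{T spherical}, by the criterion of Benoist and Kobayashi. So is the one in (iii). Indeed, $H$ is reductive, and in its Cartan decomposition the density of Haar measure at $\exp Y$ is $\lesssim e^{|\fh|_Y/2}$, with the reverse bound away from the walls. By (\ref{eq Xi}), $\Xi(\exp Y)$ equals $e^{-|\fg|_Y/4}$ up to a polynomial factor.

Let $v(l)$ be the invariant volume of $(B\cap L)ly_0$ in $L/L\cap H$. Then $v_P(ly_0)\asymp\delta_P(l)^{-2}v(l)$, so $v_P^{1/2}|\Rt_P\phi|\asymp v^{1/2}|\Ht_P\phi|$. By the polar decomposition, $v^{-1}w_P^{-r}$ is integrable over $L/L\cap H$ for large $r$. Left derivatives of $\Ht_P\phi$ have the form $\Ht_P(u\phi)$ with $u\in\mathcal U(\fl)$. So Theorem \ref{T spherical} shows that the three conditions are sufficient.

For the assertion about $M_P$ it is enough to see that $w_P\lesssim d_P$ on $M_Py_0$. The map $gH\mapsto g\sigma(g)^{-1}$ sends $nmH$ to $n\,m\sigma(m)^{-1}\,\sigma(n)^{-1}$. Multiplication $N\times M_P\times\bar N\to G$ is proper, and so is the map $m\mapsto m\sigma(m)^{-1}$ on $M_P/M_P\cap H$. Hence $|my_0|$ is bounded in terms of $|nmz_0|$. By semi-algebraicity the bound is polynomial, as required.

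Conversely, a generic minimal parabolic subgroup $L'N'$ lies in a minimal $\sigma$-parabolic subgroup $LN$ with $N'z_0=Nz_0$; see \cite{Ma}. The two subgroups coincide if $N'\cap H$ is trivial. In that case, let $\phi\in C_c^\infty(Z)$ and choose $\phi_1\geq\phi^\sharp$ in $C_c^\infty(Z)$. Then $|\Ht_P\phi|$ is bounded by local averages of $\Ht_P\phi_1$. So it grows polynomially if $\Ht_P\phi_1$ is a tempered distribution, and it decreases rapidly if $\Ht_P\phi_1$ is Schwartz. The necessity of the conditions now follows as in the proof of Theorem \ref{T spherical}.
\end{proof}

\subsection{Examples}
Let $G=\SL(n,\F)$ with $\F\in\{\R,\C,\H\}$, and put $k=\dim_\R\F$. Let $H$ be $\SO(p,q)_e$, $\SU(p,q)$ or $\Sp(p,q)$, with $p+q=n$ and $p,q\geq1$. Up to trivial summands, the complexified $\fh$-modules $\fh$ and $\fg/\fh$ are $\bigwedge^2\C^n$ and $S^2\C^n$ for $\F=\R$, and $S^2\C^{2n}$ and $\bigwedge^2\C^{2n}$ for $\F=\H$. For $\F=\C$ they are isomorphic. So if $Y$ has the eigenvalues $y_1,\dots,y_n$ on $\F^n$, then
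$$
\beta_\fh(Y)=2(k-2)\sum_{j}|y_j| .
$$
Corollary \ref{C symmetric} gives the following, for all $p$ and $q$.
\begin{itemize}
\item For $\F=\R$, all Harish-Chandra transforms are Schwartz functions.
\item For $\F=\C$, they are tempered, and Schwartz on $M_P$, but not all Schwartz on $L$.
\item For $\F=\H$, the integrals all converge if and only if $n=2$. Even then the transforms are not all tempered.
\end{itemize}
For $n=3$ the first two statements contain \cite[Theorem 2.1]{FK}, and the third recovers the failure of convergence found there.

Part (ii) of the corollary also applies to every complex semisimple group modulo a real form, where $\beta_\fh=0$, and to the well-tempered symmetric spaces of \cite{AHNS}. All three types of behaviour occur among spherical spaces that are not symmetric. For $\SO(p+1,q)_e\times\SO(p,q)_e/\SO(p,q)_e$ we have $\beta_\fh(Y)<0$ for $Y\neq0$, so the transforms decrease rapidly. For $\SL(2n+1,\R)/\Sp(2n,\R)$ we have $\beta_\fh=0$, so they are tempered but do not all decrease rapidly. For $\SO(3,4)_e/G_{2(2)}$ we have $\beta_\fh(Y)>0$ for $Y\neq0$, so there are divergent integrals.

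\end{document}
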